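\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\FC}{\mathscr C}
\newcommand{\HH}{\mathscr H}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\vol}{\mathcal V}
\newcommand{\herm}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}

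\title{A Short Proof of the Rough Limit Theorem for Volterra Processes,
with Application to Homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gehringer, Li, and Sieber showed that additive functionals of a multi-dimensional
Gaussian Volterra process converge, as H\"older rough paths, to a Brownian motion
with an area correction. We derive all parts of their theorem from one estimate on
conditional expectations, which comes down to summing a geometric series, and from
textbook martingale theory. The argument also needs less: an $L^p$ moment replaces
the fast chaos decay condition, and the threshold on the Hermite rank for the rough
limit drops from $2/\beta$ to $1/\beta$. We recover their homogenization theorem for
$\dot x^\eps_t=\eps^{-1/2}f(x^\eps_t,y_{t/\eps})$ under correspondingly weaker
assumptions.
\end{abstract}

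{\noindent\scriptsize\textit{MSC2020 Subject classification:} 60F17, 60G15, 60L20, 34F05}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article concerns the behavior, as $\eps\to0$, of the random differential equation
\begin{equation}\label{eq:ode}
  dx^\eps_t=\frac1{\sqrt\eps}\,f\big(x^\eps_t,y_{t/\eps}\big)\,dt,\qquad x^\eps_0=x_0,
\end{equation}
in which the noise $y_t=\int_{-\infty}^tK(t-u)\,dW_u$ is a Gaussian moving average.
The $L^2$ norm of the kernel on $[t,\infty)$ is only required to be $O(t^{-\beta})$,
so $y$ need be neither Markovian nor strongly mixing. Rough path theory reduces the
problem to a joint limit theorem for the processes
\begin{equation}\label{eq:X}
  X^\eps_t=\sqrt\eps\int_0^{t/\eps}G(y_r)\,dr,\qquad
  \XX^\eps_{s,t}=\int_s^t(X^\eps_r-X^\eps_s)\otimes dX^\eps_r,
\end{equation}
where $G$ is vector-valued. Gehringer, Li, and Sieber \cite{GLS} proved such a
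theorem, and our purpose is to give a short proof of it.

The proof in \cite{GLS} has three separate components. The Gaussian limit comes from
the fourth moment theorem, estimates on contractions, and a truncation of the Hermite
series. Tightness comes from the diagram formula, which is applied to products of up
to four Hermite polynomials; the number of diagrams is offset by assuming that the
Hermite coefficients decay fast. Finally, the area is identified through a martingale
decomposition and theorems of Aldous and of Kurtz and Protter.

Related results are known for Gaussian noise without a moving average structure. For
the first level alone, Meyer's inequalities allow one to replace the decay of the
coefficients by an $L^p$ moment \cite{NN,CNN}. Elad Altman, Klose, and Perkowski
\cite{EKP} treat both levels for Gaussian sequences, in a variation topology and for
Malliavin differentiable observables, by Malliavin calculus and the method of moments.
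Our argument uses the moving average structure and does not extend to those settings.

Our observation is that the martingale decomposition can do the work of all three
components. If $G\in L^p$ has Hermite rank at least $m$, then
\begin{equation}\label{eq:key}
  \big\|\E[G(y_t)\,|\,\F_0]\big\|_p\lesssim\big(1\wedge t^{-m\beta}\big)\|G\|_p .
\end{equation}
The corresponding estimate in \cite{GLS} is an $L^2$ bound with rate $t^{-m\beta/2}$,
obtained for one Hermite polynomial at a time. We treat a whole chaos at once. On the
$k$th chaos, conditioning is the $k$th tensor power of an operator of norm
$O(t^{-\beta})$, and for large $t$ this absorbs the hypercontractivity constant.
When $m\beta>1$, the bound \eqref{eq:key} is integrable, so $X^\eps$ is a continuous
martingale up to an error of order $\sqrt\eps$ in $L^p$. The Gaussian limit, the area
correction, and the moment bounds on both levels then follow from this decomposition
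and one integration by parts.

The tools have a long history. The decomposition is Gordin's \cite{Gor}; see
\cite[Chapter VIII]{JS} for continuous time and \cite{HH,Wu} for martingale methods
for functions of linear processes. Our corrector is the one that \cite{GLS} use for
the area. Obtaining area corrections and iterated moment bounds from such a
decomposition follows \cite{KM16,KKM}; see also \cite{GM,DOP}. For $p=2$, the bound
\eqref{eq:key} is a form of Gebelein's inequality \cite{Geb}, refined by the Hermite
rank as in \cite{Arc}. Mansanarez, Poly, and Zheng \cite{MPZ} have combined one-step
prediction with hypercontractivity to prove first-level tightness in discrete time.

\medskip
\noindent\textbf{Main Results.}
\textbf{Theorem~\ref{thm:A}} contains the finite-dimensional, functional, and rough
central limit theorems of \cite{GLS}, as we check in Remark~\ref{rem:compare}. Its
proof occupies Section~\ref{sec:limit} and rests only on the standard facts listed in
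Section~\ref{sec:prelim}. \textbf{Theorem~\ref{thm:B}} is the application to
\eqref{eq:ode}: the solutions, and their multi-point motions, converge to those of a
Kunita type SDE. It is deduced in Section~\ref{sec:hom} in the framework of Kelly and
Melbourne \cite{KM17}. No result of \cite{GLS} is used in either proof.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $X_{s,t}=X_t-X_s$ for the
increments of a path.

\subsection{The Noise and Its Chaos Expansion}

Let $W$ be a two-sided Wiener process in $\R^{n'}$, realized on its canonical space.
Let $\F_t$ be the completed $\sigma$-field of its increments up to time $t$. The
shifts $(\theta_tW)_s=W_{t+s}-W_t$ form a measurable, measure preserving flow. Since
the increments are independent, both the flow and the map $\theta_1$ are ergodic.

\begin{definition}
Let $\beta,\Theta>0$. The class $\vol_n(\beta,\Theta)$ consists of the processes
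distributed as $y_t=\int_{-\infty}^tK(t-u)\,dW_u$, where $K:\R\to\R^{n\times n'}$
vanishes on $(-\infty,0)$ and its rows satisfy
\begin{equation}\label{eq:tail}
  \int_t^\infty|K_j(u)|^2\,du\le\Theta\big(1\wedge t^{-2\beta}\big),
  \qquad t\ge0,\quad j=1,\dots,n.
\end{equation}
\end{definition}

All our statements concern laws, so we may use this representation, in the jointly
measurable version $y_t=y_0\circ\theta_t$. After restricting to a subspace of $\R^n$,
the covariance $\Sigma$ of $y_0$ is invertible. Write $\Sigma=ODO^\top$ with $O$
orthogonal and $D$ diagonal. Then $z_t=D^{-1/2}O^\top y_t$ is a standard Gaussian
vector, and $z$ has the kernel $\hat K=D^{-1/2}O^\top K$. Each
$G\in L^2(N(0,\Sigma))$ has an expansion
\[
  G(y_t)=\sum_{\ell\in\N_0^n}c_\ell H_\ell(z_t)
\]
in Hermite polynomials, normalized by $\|H_\ell(z_t)\|_2^2=\ell!$. Its
\emph{Hermite rank} is $\herm(G)=\inf\{|\ell|:c_\ell\ne0\}$. For vector-valued $G$ we
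take the minimum over the components. We abbreviate $\|G\|_p=\|G(y_0)\|_p$.

Let $\HH=L^2(\R,\R^{n'})$, let $I_k$ be the $k$-fold Wiener integral, and let
$P:\HH\to\HH$ be multiplication by $\mathbf 1_{(-\infty,0]}$. We use the following
facts from \cite[Chapter 1]{Nua}. If $e^1,\dots,e^n\in\HH$ are orthonormal with span
$V$, then $H_\ell(I_1(e^1),\dots,I_1(e^n))=I_{|\ell|}(h)$ for a symmetric
$h\in V^{\otimes|\ell|}$. Integrals of different orders are orthogonal. For symmetric
$h\in\HH^{\otimes k}$ and $p\ge2$,
\begin{equation}\label{eq:chaos}
\begin{gathered}
  \|I_k(h)\|_2^2=k!\,|h|^2,\qquad \E[I_k(h)\,|\,\F_0]=I_k(P^{\otimes k}h),\\
  \|I_k(h)\|_p\le(p-1)^{k/2}\|I_k(h)\|_2 .
\end{gathered}
\end{equation}

\subsection{Continuous Martingales}\label{sec:mart}

The filtration $(\F_t)_{t\ge0}$ is generated by $\F_0$ and an independent Wiener
process. By It\^o's representation theorem, each of its martingales therefore has a
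continuous version \cite[Section III.4]{JS}.

Let $L$ be a continuous local martingale with $L_0=0$ and (matrix-valued) bracket
$\qv L$. For $r>1$, the Burkholder--Davis--Gundy (BDG) inequality says that
$\|\sup_{s\le t}|L_s|\|_r$ and $\||\qv L_t|^{1/2}\|_r$ are comparable. If $L$ is a
martingale, both are comparable to $\|L_t\|_r$ by Doob's inequality. If $L$ is scalar,
the Dambis--Dubins--Schwarz theorem gives $L_t=b(\qv L_t)$ for a standard Brownian
motion $b$, possibly on an enlarged probability space. See
\cite[Sections IV.4 and V.1]{RY}.

\subsection{Rough Paths}\label{sec:rp}

Let $E$ be a Banach space and let $E\otimes E$ be its tensor square, completed in a
norm with $|a\otimes b|\lesssim|a||b|$. The space $\FC^\gamma([0,T],E)$ consists of the
pairs $\X=(X,\XX)$ with $X_0=0$ which satisfy Chen's relation
$\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}$ and for which
\[
  |X|_\gamma=\sup_{s<t}\frac{|X_{s,t}|}{|t-s|^\gamma}
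  \qquad\text{and}\qquad
  |\XX|_{2\gamma}=\sup_{s<t}\frac{|\XX_{s,t}|}{|t-s|^{2\gamma}}
\]
are finite. Its metric is $|X-X'|_\gamma+|\XX-\XX'|_{2\gamma}$.

\begin{proposition}[{Kolmogorov's criterion \cite[Theorem 3.1]{FH}}]\label{prop:kolm}
Let $p>2$ and $0<\gamma<\frac12-\frac1p$. Let $(X,\XX)$ be a continuous random pair
satisfying Chen's relation. If $\|X_{s,t}\|_p\le C|t-s|^{1/2}$ on $[0,T]$, then
$\||X|_\gamma\|_p\lesssim C$. If also $\|\XX_{s,t}\|_{p/2}\le C^2|t-s|$, then
$\||\XX|_{2\gamma}\|_{p/2}\lesssim C^2$.
\end{proposition}

If $\dim E<\infty$ and $\gamma<\gamma'$, bounded subsets of $\FC^{\gamma'}$ are
relatively compact in $\FC^\gamma$, by the Arzel\`a--Ascoli theorem and interpolation.
On a $\sigma$-compact metric space, any countable family of continuous functions that
separates points generates the Borel $\sigma$-field. Hence a tight family of random
rough paths converges weakly once its finite-dimensional distributions converge.

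\section{The Limit Theorem}\label{sec:limit}

\subsection{Statement of the Result}

For $G:\R^n\to\R^N$, let $\X^\eps=(X^\eps,\XX^\eps)$ be given by \eqref{eq:X} and set
\[
  \Lambda=\int_0^\infty\E\big[G(y_0)\otimes G(y_r)\big]\,dr,\qquad
  \Upsilon=(\Lambda+\Lambda^\top)^{1/2},\qquad
  \Xi=\tfrac12(\Lambda-\Lambda^\top).
\]

\begin{theorem}\label{thm:A}
Let $y\in\vol_n(\beta,\Theta)$, $T>0$, and $p\in[2,\infty)$. Suppose that
$\|G\|_p<\infty$ and $\herm(G)>1/\beta$. Then the integral defining $\Lambda$ converges
absolutely and $\Lambda+\Lambda^\top$ is non-negative definite. Let $X=\Upsilon B$,
where $B$ is a standard Wiener process in $\R^N$. As $\eps\to0$:
\begin{itemize}
\item \textup{\textbf{(Finite-dimensional distributions)}} $X^\eps\to X$ in
finite-dimensional distributions.
\item \textup{\textbf{(Functional limit)}} If $p>2$ and $0<\gamma<\frac12-\frac1p$,
then $X^\eps\Rightarrow X$ in $\C^\gamma([0,T],\R^N)$.
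\item \textup{\textbf{(Rough limit)}} For the same $p$ and $\gamma$, we have
$\X^\eps\Rightarrow(X,\XX)$ in $\FC^\gamma([0,T],\R^N)$, where
\begin{equation}\label{eq:limit}
  \XX_{s,t}=\int_s^tX_{s,r}\otimes dX_r+(t-s)\Lambda
           =\int_s^tX_{s,r}\otimes\circ\,dX_r+(t-s)\Xi .
\end{equation}
\end{itemize}
\end{theorem}

The It\^o and Stratonovich expressions in \eqref{eq:limit} agree because
$\Lambda=\frac12\Upsilon^2+\Xi$.

\begin{remark}\label{rem:compare}
The theorem in \cite[Section 3.1]{GLS} has the same conclusions under stronger
hypotheses. Its first part is covered by the case $p=2$. Its second and third parts
take $p=\min_kp_k>2$ and assume that the coefficients of each component $G_k$ satisfy
\[
  \sum_\ell|c_\ell|(q_k-1)^{|\ell|/2}\sqrt{\ell!}<\infty,\qquad
  q_k=\kappa\hat\Theta(p_k-1)+1,
\]
with $\kappa=2n-1$ and $\kappa=4n-1$, respectively. The third part also assumes
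$\herm(G)>2/\beta$. Here
$\hat\Theta=|D^{-1/2}O^\top|^2\Theta\ge\Theta/\lambda_{\min}(\Sigma)\ge1$, since
$\Sigma_{1,1}\le\Theta$ by \eqref{eq:tail}. Thus $q_k\ge p$, and by \eqref{eq:chaos}
the series above dominates $\|G_k\|_p$.
\end{remark}

For the rest of this section the hypotheses of Theorem~\ref{thm:A} are in force. By
homogeneity we assume $\|G\|_p\le1$. We also take $T=1$, since
$X^\eps_{Tt}=\sqrt T X^{\eps/T}_t$. Implicit constants depend only on
$K,\beta,\Theta,N,p,\gamma$.

\subsection{Conditional Decay and the Martingale Decomposition}

Write $\xi_t=G(y_t)$, and let $m$ be the smallest integer with $m\beta>1$, so that
$\herm(G)\ge m$.

\begin{lemma}[Conditional decay]\label{lem:decay}
For all $t\ge0$, we have $\|\E[\xi_t\,|\,\F_0]\|_p\lesssim1\wedge t^{-m\beta}$.
\end{lemma}

\begin{proof}
We may assume that $G$ is scalar. The functions $e^j_t=\hat K_j(t-\cdot)$,
$j=1,\dots,n$, are orthonormal in $\HH$, and $z^j_t=I_1(e^j_t)$. Let $V_t$ be their
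span and let $\rho_t$ be the operator norm of $P:V_t\to\HH$. By \eqref{eq:tail},
\[
  \rho_t^2\le\sum_{j=1}^n|Pe^j_t|^2=\sum_{j=1}^n\int_t^\infty|\hat K_j(u)|^2\,du
  \lesssim t^{-2\beta}.
\]
Grouping the Hermite series by degree gives $\xi_t=\sum_{k\ge m}I_k(h_k)$, with
symmetric $h_k\in V_t^{\otimes k}$ and $\|I_k(h_k)\|_2\le\|G\|_2\le1$. On
$V_t^{\otimes k}$ the operator $P^{\otimes k}$ has norm $\rho_t^k$. So
\eqref{eq:chaos} yields
\[
  \big\|\E[\xi_t\,|\,\F_0]\big\|_p
  \le\sum_{k\ge m}(p-1)^{k/2}\big\|I_k(P^{\otimes k}h_k)\big\|_2
  \le\sum_{k\ge m}\big(\sqrt{p-1}\,\rho_t\big)^k .
\]
For $t$ beyond some $t_0$, the ratio of this series is at most $\frac12$, and its sum
is $O(t^{-m\beta})$. For $t\le t_0$, Jensen's inequality gives
$\|\E[\xi_t\,|\,\F_0]\|_p\le1$.
\end{proof}

The bound is integrable, so we can define the \emph{corrector}
\[
  U_t=\int_t^\infty\E[\xi_r\,|\,\F_t]\,dr=U_0\circ\theta_t,
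  \qquad \|U_t\|_p\lesssim1,
\]
as a Bochner integral in $L^p$. Moreover
$\E[\xi_0\otimes\xi_r]=\E\big[\xi_0\otimes\E[\xi_r\,|\,\F_0]\big]$. Hence the integral
defining $\Lambda$ converges absolutely, and
\begin{equation}\label{eq:Lambda}
  \Lambda=\E[\xi_0\otimes U_0].
\end{equation}
Let $(S,\mathbb S)$ be the pair \eqref{eq:X} for $\eps=1$, and put
\[
  M_t=S_t+U_t-U_0,\qquad M^\eps_t=\sqrt\eps\,M_{t/\eps}.
\]

\begin{lemma}\label{lem:decomp}
The process $M$ has a version which is a continuous $L^p$ martingale, and
\begin{align}
  X^\eps_t&=M^\eps_t+\sqrt\eps\,(U_0-U_{t/\eps}),\label{eq:one}\\
  \XX^\eps_{0,t}&=\int_0^tX^\eps_s\otimes dM^\eps_s
   +\eps\int_0^{t/\eps}\xi_r\otimes U_r\,dr
   -\sqrt\eps\,X^\eps_t\otimes U_{t/\eps}.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
For $s\le t$, the tower property gives $\E[S_{s,t}+U_t\,|\,\F_s]=U_s$, so $M$ is a
martingale. Take its continuous version, and the version $U=U_0+M-S$ of the corrector.
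Since $S$ is absolutely continuous, integration by parts gives
\[
  \mathbb S_{0,t}=\int_0^tS_r\otimes(dM_r-dU_r)
  =\int_0^tS_r\otimes dM_r+\int_0^t\xi_r\otimes U_r\,dr-S_t\otimes U_t .
\]
Both identities now follow by rescaling.
\end{proof}

\subsection{Central Limit Theorem}

\begin{lemma}\label{lem:bracket}
For $\eps\le1$, we have $\|\qv{M^\eps}_1\|_{p/2}\lesssim1$. For each $t\ge0$, we have
$\qv{M^\eps}_t\to t(\Lambda+\Lambda^\top)$ in $L^1$. In particular,
$\Lambda+\Lambda^\top$ is non-negative definite.
\end{lemma}

\begin{proof}
Since $M_{k+s}-M_k=M_s\circ\theta_k$, we have
$\qv M_k=\sum_{j=0}^{k-1}\qv M_1\circ\theta_j$ for integers $k$. Between integers the
bracket increases in the order of symmetric matrices. By the BDG and Doob inequalities,
$\|\qv M_1\|_{p/2}\lesssim\|M_1\|_p^2\lesssim1$. As $\qv{M^\eps}_t=\eps\qv M_{t/\eps}$,
the triangle inequality gives the first claim, and the ergodic theorem gives
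$\qv{M^\eps}_t\to tQ$ in $L^1$ for a constant matrix $Q$. By \eqref{eq:one},
\begin{align*}
  Q&=\lim_{\eps\to0}\E[M^\eps_1\otimes M^\eps_1]
    =\lim_{\eps\to0}\E[X^\eps_1\otimes X^\eps_1]\\
   &=\lim_{\eps\to0}\int_0^{1/\eps}(1-\eps r)\,
     \E[\xi_0\otimes\xi_r+\xi_r\otimes\xi_0]\,dr=\Lambda+\Lambda^\top.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:fdd}
$X^\eps\to X$ in finite-dimensional distributions.
\end{proposition}

\begin{proof}
Let $h:[0,1]\to\R^N$ be a deterministic step function and let
$L^\eps=\int_0^\cdot h\cdot dM^\eps$. By Lemma~\ref{lem:bracket},
$\qv{L^\eps}_1\to v=\int_0^1|\Upsilon h_s|^2\,ds$ in probability. Write
$L^\eps_1=b^\eps(\qv{L^\eps}_1)$ with a Brownian motion $b^\eps$. The law of the
modulus of continuity of $b^\eps$ does not depend on $\eps$, so
$L^\eps_1-b^\eps(v)\to0$ in probability. Hence $L^\eps_1\Rightarrow N(0,v)$, which is
the law of $\int_0^1h\cdot dX$. The Cram\'er--Wold device proves the claim for
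$M^\eps$, and \eqref{eq:one} transfers it to $X^\eps$.
\end{proof}

\subsection{The Lifted Process}

In this subsection $p>2$ and $0<\gamma<\frac12-\frac1p$. Let $\eps\le1$, $t\le1$, and
let $Z$ be progressively measurable for $(\F_{s/\eps})_{s\ge0}$. The BDG and
Cauchy--Schwarz inequalities, together with Lemma~\ref{lem:bracket}, give
\begin{equation}\label{eq:bdg}
  \Big\|\int_0^tZ_s\otimes dM^\eps_s\Big\|_{p/2}
  \lesssim\Big\|\sup_{s\le1}|Z_s|\;|\qv{M^\eps}_1|^{1/2}\Big\|_{p/2}
  \lesssim\Big\|\sup_{s\le1}|Z_s|\Big\|_p .
\end{equation}
We use this bound twice, first for tightness and then to identify the limit.

\begin{proposition}[Moment bounds]\label{prop:moments}
For all $\eps>0$ and $0\le s\le t$,
\[
  \|X^\eps_{s,t}\|_p\lesssim|t-s|^{1/2},\qquad
  \|\XX^\eps_{s,t}\|_{p/2}\lesssim|t-s| .
\]
\end{proposition}

\begin{proof}
By stationarity and scaling, $(X^\eps_{s,t},\XX^\eps_{s,t})$ has the law of
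$\big(\sqrt{t-s}\,X^{\eps'}_1,(t-s)\XX^{\eps'}_{0,1}\big)$ with $\eps'=\eps/(t-s)$. So
it suffices to bound $\|X^\eps_1\|_p$ and $\|\XX^\eps_{0,1}\|_{p/2}$ uniformly in
$\eps>0$. For $\eps\ge1$, Minkowski's inequality applied to \eqref{eq:X} bounds them by
$\eps^{-1/2}$ and $\eps^{-1}$.

For $\eps\le1$, we have $\|X^\eps_1\|_p\lesssim1$ by \eqref{eq:one}, the BDG inequality,
and Lemma~\ref{lem:bracket}. This proves the first estimate, and
Proposition~\ref{prop:kolm} turns it into
\begin{equation}\label{eq:holder}
  \big\||X^\eps|_\gamma\big\|_p\lesssim1 .
\end{equation}
Now take $t=1$ in \eqref{eq:two}. The first term is bounded in $L^{p/2}$ by
\eqref{eq:bdg} and \eqref{eq:holder}. So are the other two, because $\xi_r$, $U_r$, and
$X^\eps_1$ are bounded in $L^p$.
\end{proof}

\begin{proposition}\label{prop:area}
$(X^\eps,\XX^\eps)\to(X,\XX)$ in finite-dimensional distributions.
\end{proposition}

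\begin{proof}
By Chen's relation it is enough to consider $(X^\eps_t,\XX^\eps_{0,t})_{t\le1}$. Fix
$k\in\N$ and let $[s]=\lfloor ks\rfloor/k$. For a path $w$, let
$J^k_t(w)=\int_0^tw_{[s]}\otimes dw_s$. This Riemann sum is a polynomial in finitely
many values of $w$.

Let $\eps\to0$ in \eqref{eq:two}. The second term tends to $t\Lambda$ in $L^1$, by the
ergodic theorem and \eqref{eq:Lambda}. The third term tends to $0$ in $L^1$. By
\eqref{eq:one}, so does $J^k_t(X^\eps)-\int_0^tX^\eps_{[s]}\otimes dM^\eps_s$.
Therefore, by \eqref{eq:bdg} and \eqref{eq:holder},
\[
  \limsup_{\eps\to0}\big\|\XX^\eps_{0,t}-J^k_t(X^\eps)-t\Lambda\big\|_1
  \le\limsup_{\eps\to0}\Big\|\int_0^t(X^\eps_s-X^\eps_{[s]})\otimes dM^\eps_s\Big\|_1
  \lesssim k^{-\gamma}.
\]
For fixed $k$, Proposition~\ref{prop:fdd} gives
$(X^\eps,J^k(X^\eps))\to(X,J^k(X))$ in finite-dimensional distributions. As
$k\to\infty$, we have $J^k_t(X)+t\Lambda\to\XX_{0,t}$ in $L^2$, by the construction of
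the It\^o integral. To conclude, test against a bounded Lipschitz function of finitely
many marginals, and let first $\eps\to0$ and then $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
The claims about $\Lambda$ were established at \eqref{eq:Lambda} and in
Lemma~\ref{lem:bracket}. The first limit is Proposition~\ref{prop:fdd}. If $p>2$, pick
$\gamma'\in(\gamma,\frac12-\frac1p)$. By Propositions~\ref{prop:moments}
and~\ref{prop:kolm}, the family $(\X^\eps)$ is bounded in probability in
$\FC^{\gamma'}$, and hence tight in $\FC^\gamma$. Proposition~\ref{prop:area}
identifies the limit. This proves the rough limit, and the functional limit follows by
projecting onto the first level.
\end{proof}

\section{Application to Homogenization}\label{sec:hom}

\subsection{The Equation as an RDE}

Following \cite{KM17,GLS}, we regard the whole vector field as the driver of
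\eqref{eq:ode}. Let $\gamma\in(\frac13,\frac12)$, $\alpha\in(\frac1\gamma,3)$, and
$E=\C^\alpha_b(\R^d,\R^d)$. We take for $E\otimes E$ the closed span of the functions
$g(x)\otimes h(z)$, with $g,h\in E$, in
$\C^\alpha_b\big(\R^d,\C^\alpha_b(\R^d,\R^{d\times d})\big)$. For a matrix-valued
function $A(x,z)$, put
\[
  (\D A)_j(x)=\sum_{i=1}^d\partial_{z_i}A_{i,j}(x,z)\Big|_{z=x}.
\]
Let $\delta(x):E\to\R^d$ be evaluation at $x$. We use the standard well-posedness
theorem for rough differential equations (RDEs) in the following form.

\begin{proposition}[{\cite[Theorem 3.3]{KM17}, \cite[Chapter 8]{FH}}]\label{prop:rde}
For $x_0\in\R^d$ and $\X\in\FC^\gamma([0,T],E)$, the RDE $dx_t=\delta(x_t)\,d\X_t$ has
a unique solution. It is the only path starting at $x_0$ such that
\begin{equation}\label{eq:davie}
  x_t-x_s=X_{s,t}(x_s)+\D\XX_{s,t}(x_s)+O(|t-s|^{3\gamma}).
\end{equation}
The map $(x_0,\X)\mapsto x$ is continuous into $\C^{\bar\gamma}([0,T],\R^d)$ for every
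$\bar\gamma<\gamma$.
\end{proposition}

From now on, $X^\eps_t(x)=\sqrt\eps\int_0^{t/\eps}f(x,y_r)\,dr$ and
$\XX^\eps_{s,t}(x,z)=\int_s^tX^\eps_{s,r}(x)\otimes dX^\eps_r(z)$.

\subsection{Statement of the Result}

\begin{condition}\label{cond}
The process $y\in\vol_n(\beta,\Theta)$ has continuous paths. The function
$f:\R^d\times\R^n\to\R^d$ is continuous and of class $\C^3$ in $x$, and $\partial_x^af$
is bounded for $0\le|a|\le3$. Finally, $\herm(f(x,\cdot))>1/\beta$ for every $x$.
\end{condition}

This is implied by the condition in \cite[Section 4.2]{GLS}, which asks for rank
greater than $2/\beta$ and for fast chaos decay of $f$ and its derivatives. Define
\begin{gather*}
  \Lambda(x,z)=\int_0^\infty\E\big[f(x,y_0)\otimes f(z,y_r)\big]\,dr,\qquad
  \sigma(x,z)=\Lambda(x,z)+\Lambda(z,x)^\top,\\
  \Gamma(x)=\D\Lambda(x)=\int_0^\infty\E\big[D_xf(x,y_r)f(x,y_0)\big]\,dr .
\end{gather*}
Differentiating the Hermite coefficients in $x$ shows that
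$\herm(\partial_x^af(x,\cdot))>1/\beta$ for $|a|\le3$. By Lemma~\ref{lem:decay} and
dominated convergence, the derivatives $\partial_x^a\partial_z^b\Lambda$ with
$|a|,|b|\le3$ thus exist and are bounded and continuous. Theorem~\ref{thm:A}, applied to
\begin{equation}\label{eq:points}
  G=\big(f(x^1,\cdot),\dots,f(x^k,\cdot)\big),\qquad x^1,\dots,x^k\in\R^d,
\end{equation}
shows that $\sigma$ is a covariance kernel. So there is a continuous centered Gaussian
field $X$ with $\E[X_s(x)\otimes X_t(z)]=(s\wedge t)\sigma(x,z)$.

Since $\sigma$ and $\Gamma$ are of class $\C_b^2$, the Kunita type It\^o equation
\begin{equation}\label{eq:kunita}
  dx_t=\Gamma(x_t)\,dt+X(x_t,dt)
\end{equation}
has a unique strong solution \cite[Sections 3.2 and 3.4]{Kun}. Here, for a continuous
adapted process $x$, the integral $\int_0^tX(x_s,ds)$ is the limit in probability of
the sums $\sum_{[u,v]}X_{u,v}(x_u)$ over partitions of $[0,t]$ with vanishing mesh.

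\begin{theorem}\label{thm:B}
Assume Condition~\ref{cond} and let $x_0$ be independent of $y$. Then \eqref{eq:ode}
has a unique pathwise solution. In the limits below, $x_0$ is independent of $X$.
\begin{enumerate}
\item Suppose that all the functions $f(\cdot,y)$ vanish outside one compact set. For
every $\gamma\in(\frac13,\frac12)$ and $\alpha\in(\frac1\gamma,3)$, we have
$\X^\eps\Rightarrow\X=(X,\XX)$ in $\FC^\gamma([0,T],E)$, where
\begin{equation}\label{eq:field}
  \XX_{s,t}(x,z)=\int_s^tX_{s,r}(x)\otimes dX_r(z)+(t-s)\Lambda(x,z).
\end{equation}
Moreover, $x^\eps$ converges weakly in $\C^\gamma([0,T],\R^d)$ to the solution of
$dx_t=\delta(x_t)\,d\X_t$.
\item With no assumption on the support, $x^\eps$ converges weakly in
$\C([0,T],\R^d)$ to the solution of \eqref{eq:kunita}. The convergence holds jointly
for any finite family of initial conditions, with all the limits driven by the same
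field $X$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Equation \eqref{eq:ode} is well posed because $f$ is bounded and uniformly Lipschitz in
$x$. In Steps 1--3 we assume that $f$ has compact support in $x$, as in part 1. Then
$X^\eps$ is a $\C^1$ path in $E$, with canonical lift $\XX^\eps$.

\smallskip
\emph{Step 1: Tightness.}
Choose $\alpha'\in(\alpha,3)$ and $\gamma'\in(\gamma,\frac12)$, and let
$E'=\C_b^{\alpha'}(\R^d,\R^d)$. Take $q\ge2$ so large that $3-\frac dq>\alpha'$ and
$\frac12-\frac1{2q}>\gamma'$. Applying the Sobolev embedding
$W^{3,q}\subset\C_b^{\alpha'}$ once in each variable gives
\[
  \E|\XX^\eps_{s,t}|_{E'\otimes E'}^q\lesssim\sum_{|a|,|b|\le3}
  \iint\E\big|\partial_x^a\partial_z^b\XX^\eps_{s,t}(x,z)\big|^q\,dx\,dz .
\]
The integral runs over a fixed compact set. The derivative inside it is a block of the
iterated integral \eqref{eq:X} for
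$G=(\partial_x^af(x,\cdot),\partial_z^bf(z,\cdot))$. These functions are uniformly
bounded and have rank greater than $1/\beta$. Proposition~\ref{prop:moments} with
$p=2q$ therefore yields
\begin{equation}\label{eq:fieldmoments}
  \E|\XX^\eps_{s,t}|_{E'\otimes E'}^q\lesssim|t-s|^q,
  \qquad\text{and likewise}\qquad
  \E|X^\eps_{s,t}|_{E'}^{2q}\lesssim|t-s|^q .
\end{equation}
By Proposition~\ref{prop:kolm}, $(\X^\eps)$ is bounded in probability in
$\FC^{\gamma'}([0,T],E')$.

As in \cite{CFKMZ,GLS}, we obtain compactness by lowering both exponents. Bounded
subsets of $E'$ and $E'\otimes E'$ whose elements have a common compact support are
relatively compact in $E$ and $E\otimes E$, by Arzel\`a--Ascoli and interpolation in
space. The same two tools in time then show that $(\X^\eps)$ is tight in
$\FC^\gamma([0,T],E)$.

\smallskip
\emph{Step 2: Convergence.}
Apply Theorem~\ref{thm:A} to \eqref{eq:points}. It shows that the first level of any
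limit point is the Gaussian field $X$ and that its second level satisfies
\eqref{eq:field}. Countably many space-time evaluations separate the points of
$\FC^\gamma([0,T],E)$, so the limit law is unique and $\X^\eps\Rightarrow\X$.

For fixed $\eps$, both $x^\eps_t-x^\eps_s-X^\eps_{s,t}(x^\eps_s)$ and
$\D\XX^\eps_{s,t}(x^\eps_s)$ are $O(|t-s|^2)$. Hence $x^\eps$ satisfies
\eqref{eq:davie} with the driver $\X^\eps$. Since $\gamma<\frac12$ is arbitrary,
Proposition~\ref{prop:rde} and the continuous mapping theorem prove part 1. They also
give joint convergence for finitely many initial conditions.

\smallskip
\emph{Step 3: The RDE solution solves \eqref{eq:kunita}.}
Let $\mathcal G_t$ be the completed $\sigma$-field generated by the initial conditions
and $(X_s)_{s\le t}$. By \eqref{eq:field}, the variable $\XX_{u,v}$ is
$\mathcal G_v$-measurable, is independent of $\mathcal G_u$, and has mean
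$(v-u)\Lambda$. In particular, the RDE solution $x$ is adapted. By
\eqref{eq:fieldmoments} and Fatou's lemma,
$\E|\XX_{u,v}|^2_{E\otimes E}\lesssim|v-u|^2$. Along a partition of $[0,t]$, the
variables
\[
  \D\XX_{u,v}(x_u)-(v-u)\Gamma(x_u)
\]
are thus martingale differences. Their sum has second moment $O(\sum|v-u|^2)$, which
vanishes with the mesh. Summing \eqref{eq:davie} over the partition and using
$3\gamma>1$, we obtain in the limit
\[
  x_t=x_0+\int_0^tX(x_s,ds)+\int_0^t\Gamma(x_s)\,ds .
\]

\emph{Step 4: Localization.}
For general $f$, let $\eta_R$ be smooth, compactly supported, and equal to $1$ on
$\{|x|\le R+1\}$. Steps 1--3 apply to $\eta_R(x)f(x,y)$. Its limiting field can be
realized as $\eta_RX$, and its drift equals $\Gamma$ on $\{|x|<R+1\}$. Let $x^\eps$ and
$x$ now denote the tuples of solutions of \eqref{eq:ode} and \eqref{eq:kunita} from the
given initial conditions. Let $x^{\eps,R}$ and $x^R$ be their analogues for $\eta_Rf$.
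By local uniqueness, each tuple agrees with its analogue until the first time one of its
members has norm at least $R$.

Let $C_R$ be the closed set of tuples of paths for which this happens in $[0,T]$. For
any closed set $A$ of tuples, the portmanteau theorem gives
\begin{align*}
  \limsup_{\eps\to0}\PP(x^\eps\in A)
  &\le\limsup_{\eps\to0}\PP(x^{\eps,R}\in A\cup C_R)\\
  &\le\PP(x^R\in A\cup C_R)=\PP(x\in A\cup C_R).
\end{align*}
Since $x$ is continuous on $[0,T]$, we have $\PP(x\in C_R)\to0$ as $R\to\infty$. This
proves part 2.
\end{proof}

{\small
\begin{thebibliography}{CFKMZ19}

\bibitem[Arc94]{Arc} M.~A. Arcones.
Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors.
\emph{Ann. Probab.} 22 (1994), 2242--2274.

\bibitem[CFKMZ19]{CFKMZ} I.~Chevyrev, P.~K. Friz, A.~Korepanov, I.~Melbourne, and H.~Zhang.
Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part~2.
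arXiv:1903.10418.

\bibitem[CNN20]{CNN} S.~Campese, I.~Nourdin, and D.~Nualart.
Continuous Breuer--Major theorem: tightness and nonstationarity.
\emph{Ann. Probab.} 48 (2020), 147--177.

\bibitem[DOP21]{DOP} J.-D. Deuschel, T.~Orenshtein, and N.~Perkowski.
Additive functionals as rough paths.
\emph{Ann. Probab.} 49 (2021), 1450--1479.

\bibitem[EKP26]{EKP} H.~Elad Altman, T.~Klose, and N.~Perkowski.
A rough functional Breuer--Major theorem. arXiv:2602.16615.

\bibitem[FH20]{FH} P.~K. Friz and M.~Hairer.
\emph{A Course on Rough Paths}. 2nd ed., Springer, 2020.

\bibitem[Geb41]{Geb} H.~Gebelein.
Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein
Zusammenhang mit der Ausgleichsrechnung.
\emph{Z. Angew. Math. Mech.} 21 (1941), 364--379.

\bibitem[GLS22]{GLS} J.~Gehringer, X.-M. Li, and J.~Sieber.
Functional limit theorems for Volterra processes and applications to homogenization.
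\emph{Nonlinearity} 35 (2022), 1521--1557. arXiv:2104.06364.

\bibitem[GM20]{GM} M.~Galton and I.~Melbourne.
Iterated invariance principle for slowly mixing dynamical systems. arXiv:2004.13398.

\bibitem[Gor69]{Gor} M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem[HH97]{HH} H.-C. Ho and T.~Hsing.
Limit theorems for functionals of moving averages.
\emph{Ann. Probab.} 25 (1997), 1636--1669.

\bibitem[JS03]{JS} J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}. 2nd ed., Springer, 2003.

\bibitem[KKM22]{KKM} A.~Korepanov, Z.~Kosloff, and I.~Melbourne.
Deterministic homogenization under optimal moment assumptions for fast-slow systems. Part~1.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022), 1305--1327.

\bibitem[KM16]{KM16} D.~Kelly and I.~Melbourne.
Smooth approximation of stochastic differential equations.
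\emph{Ann. Probab.} 44 (2016), 479--520.

\bibitem[KM17]{KM17} D.~Kelly and I.~Melbourne.
Deterministic homogenization for fast-slow systems with chaotic noise.
\emph{J. Funct. Anal.} 272 (2017), 4063--4102.

\bibitem[Kun90]{Kun} H.~Kunita.
\emph{Stochastic Flows and Stochastic Differential Equations}.
Cambridge University Press, 1990.

\bibitem[MPZ26]{MPZ} P.~Mansanarez, G.~Poly, and G.~Zheng.
Breuer--Major--Donsker invariance principle. arXiv:2607.11469.

\bibitem[NN20]{NN} I.~Nourdin and D.~Nualart.
The functional Breuer--Major theorem.
\emph{Probab. Theory Related Fields} 176 (2020), 203--218.

\bibitem[Nua06]{Nua} D.~Nualart.
\emph{The Malliavin Calculus and Related Topics}. 2nd ed., Springer, 2006.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}. 3rd ed., Springer, 1999.

\bibitem[Wu02]{Wu} W.~B. Wu.
Central limit theorems for functionals of linear processes and their applications.
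\emph{Statist. Sinica} 12 (2002), 635--649.

\end{thebibliography}
}

\end{document}
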